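\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\newest}{\sigma^{\textsc{newest}}}
\newcommand{\random}{\sigma^{\textsc{random}}}
\newcommand{\dyn}{\Pi^{\textsc{dynamic}}}
\newcommand{\bern}{\mathrm{Bern}}
\newcommand{\hb}{\overline{h}}
\newcommand{\fb}{\overline{f}}
\DeclareMathOperator{\osc}{osc}

\title{Buyers See Random Reviews:\\ A Telescoping Proof of the Cost of Newest First}
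\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{Cost of Newest First}, the theorem of Baek, Dinev, and Lykouris that a platform earns strictly less by showing its newest reviews than by showing random ones, when customers read only a few. We prove it in full generality from one telescoping sum and Jensen's inequality. The proof needs no stationary distribution and no limit theorem. The sum expresses a simple fact: averaged over \emph{buyers}, the newest reviews look like random reviews.

The same sum gives a short proof of the structure of optimal dynamic pricing, now among all history-dependent policies. We also determine the worst-case cost under optimal dynamic pricing. It is exactly $1+1/\alpha$, where $\alpha$ is the probability that a customer's idiosyncratic value is non-negative. The previous upper bound was $2/\alpha$, and for $\alpha=1$ the worst case was known only to lie between $4/3$ and $2$.
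\end{abstract}

\section{Introduction}\label{sec:intro}

Online shoppers tend to read a handful of reviews, and many platforms put the most recent ones on top. This creates a feedback loop. The reviews on display determine how often the product sells, and only a sale can change the display. Favorable reviews are therefore soon pushed out, while unfavorable ones linger.

Baek, Dinev, and Lykouris \cite{BDL24} introduced a model of this loop in which every customer reads $c$ reviews. Their main theorem compares the \emph{Newest First} ordering $\newest$ with the ordering $\random$, which draws the $c$ reviews afresh for each customer. At every fixed price at which reviews matter and sales never stop, $\newest$ has strictly lower long-run revenue. They prove this by solving for the steady state of a Markov chain on the $2^c$ possible displays. Yet the conclusion concerns a single number, the rate of sales. This leads us to ask:
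\begin{center}\emph{
Can the rate of sales be found without finding the steady state?\\
Does a more direct argument also say more about pricing?}
\end{center}

\subsection{Our contribution}

We answer both questions with one lemma (Lemma~\ref{lem:buyers}). Under $\newest$, any statistic of the display has the same long-run average over buyers as it has on a random display. The only property of $\newest$ behind this is that $c$ sales replace the whole display.

\paragraph{Cost of Newest First.}
Let $q$ be the purchase probability as a function of the display, and let $H$ be the mean of $1/q$ on a random display. Credit each sale with $1/q$ points. Every \emph{round} then earns one point in expectation, and by the lemma the average \emph{sale} earns $H$ points. So there are $1/H$ sales per round. This is the harmonic mean of $q$, whereas $\random$ sells at the arithmetic mean of $q$, and the main theorem follows (Theorem~\ref{thm:main}). Sections~\ref{sec:existence} and~\ref{sec:crux} contain the complete proof.

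\paragraph{Dynamic pricing.}
Applied to the customer's estimate of quality, the lemma says that prices cannot change the average estimate among buyers. Only a one-customer pricing problem remains. This recovers the optimal policy of \cite{BDL24} and shows that access to the whole history does not improve on it (Theorem~\ref{thm:offset}). Three elementary inequalities then bound the cost by $1+1/\alpha$ (Theorem~\ref{thm:dynamic}), and this constant is best possible for every $c$ and $\alpha$ (Proposition~\ref{prop:tight}).

\subsection{Related Work and Comparison of Proof Techniques}\label{sec:related}

\paragraph{The original proof.}
The only earlier proof of the main theorem that we know is in \cite[Sections 3.1--3.2 and Appendix B.2]{BDL24}. It has five steps:
\begin{enumerate}\itemsep0pt
\item show that the chain of displays has a unique stationary distribution;
\item identify the stationary distribution of an auxiliary chain that sells in every round;
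\item prove, through the balance equations, how a stationary distribution changes when a chain is slowed at state-dependent rates;
\item turn the resulting distribution into revenue by the ergodic theorem;
\item apply Jensen's inequality.
\end{enumerate}
We keep the last step and replace the first four by a finite identity that uses only conditional expectation. The identity also gives an explicit error bound at every horizon. The model, the harmonic-mean formula, the reading of $1/q$ as a waiting time, and the form of the optimal prices are all due to \cite{BDL24}. None of their results is used in our proofs.

\paragraph{Renewal theory and Poisson's equation.}
The times between sales form a stationary $(c-1)$-dependent sequence. The harmonic-mean formula could therefore also be reached through the renewal theory of such sequences \cite{Jan83,AH98}, and Lemma~\ref{lem:buyers} is a relative of Wald's identity in that setting. Our proof does not need this theory. Its potential function is the usual series solution of Poisson's equation, familiar from martingale--coboundary decompositions \cite{Gor69} and from average-reward dynamic programming \cite{Put94}. That device is classical. What we add is the observation that here the series stops after $c$ terms, and that the same potential works under every pricing policy.

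\paragraph{Quality variability and pricing.}
DeCroix, Long, and Tong \cite{DLT21} found a related revenue loss for a repeat customer with exponentially smoothed beliefs and logit demand. Their optimal prices also equalize purchase probabilities. In proving Theorem~\ref{thm:dynamic}, we bound the revenue from a sum of two values by the revenue from one plus the mean of the other. Bounds of this kind are common in auction theory; see Hart and Nisan \cite{HN17}. The proof of the bound $2/\alpha$ in \cite[Section 4.3]{BDL24} also splits a price into these two components.

\section{Model}\label{sec:model}

We work in the model of \cite{BDL24}. One customer arrives in each round $t=1,2,\ldots$, and sees a \emph{display} $\bm Z_t\in\{0,1\}^c$ of $c\ge1$ ratings together with a price $p_t$.

\subsection{Customer Purchase Behavior}

\noindent\textbf{Valuation.}
Customer $t$ has an idiosyncratic value $\Theta_t\sim\mathcal F$. The distribution $\mathcal F$ has bounded support and satisfies $\alpha\coloneqq\Prob[\Theta\ge0]>0$, where $\Theta\sim\mathcal F$. After reading $n$ positive ratings, the customer estimates the product's quality as $h(n)$, with $0<h(0)<\dots<h(c)<1$. In \cite{BDL24}, $h(n)$ is a statistic of a Beta posterior, such as its mean. We write $h(\bm z)=h(\sum_i z_i)$ for a display $\bm z$. The indicator of a sale in round $t$ is
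\[
B_t\coloneqq\mathbf 1\{\Theta_t+h(\bm Z_t)\ge p_t\}.
\]

\noindent\textbf{Reviews.}
A buyer leaves a rating $X_t\sim\bern(\mu)$, where $\mu\in(0,1)$. It is convenient to draw $X_t$ in every round and publish it only if $B_t=1$. The variables $\Theta_t$ and $X_t$ are independent of each other and of everything that precedes them, including $\bm Z_t$ and $p_t$. In particular, $X_t$ is independent of $(\bm Z_t,B_t)$.

\subsection{Platform Decisions}

\noindent\textbf{Ordering.}
Throughout, $\bm Y=(Y_1,\ldots,Y_c)$ denotes a vector of independent $\bern(\mu)$ ratings. Under $\random$, each $\bm Z_t$ is a fresh copy of $\bm Y$. Under $\newest$,
\begin{equation}\label{eq:dynamics}
\bm Z_{t+1}=\begin{cases}(X_t,Z_{t,1},\ldots,Z_{t,c-1})&\text{if }B_t=1,\\ \bm Z_t&\text{if }B_t=0.\end{cases}
\end{equation}
The initial display $\bm Z_1$ is distributed as $\bm Y$ in \cite{BDL24}; for us it may be arbitrary.

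\smallskip
\noindent\textbf{Pricing.}
A \emph{static} policy posts one price $p$ in all rounds. A \emph{dynamic} policy posts $p_t=\rho(\bm Z_t)$ for some $\rho:\{0,1\}^c\to\mathbb R$, and $\dyn$ is the class of these policies. More generally, a \emph{history-dependent} policy may choose $p_t$ from $\bm Z_t$ and the past in any way, provided that $\E|p_t|<\infty$.

\subsection{Revenue and the Cost of Newest First}

The revenue of an ordering $\sigma$ and a pricing policy $\rho$ is
\[
\rev(\sigma,\rho)\coloneqq\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E[p_tB_t],
\]
and $\rev(\sigma,\dyn)$ is its supremum over $\rho\in\dyn$. The \textsc{Cost of Newest First} (\textsc{CoNF}) at a static price and under optimal dynamic pricing is, respectively,
\[
\chi(p)\coloneqq\frac{\rev(\random,p)}{\rev(\newest,p)}
\qquad\text{and}\qquad
\chi(\dyn)\coloneqq\frac{\rev(\random,\dyn)}{\rev(\newest,\dyn)}.
\]

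\section{Cost of Newest First at a Static Price}\label{sec:static}

Given a static price $p$, let $q(\bm z)\coloneqq\Prob[\Theta+h(\bm z)\ge p]$ be the purchase probability at display $\bm z$. Let $\bm0$ and $\bm1$ be the all-negative and all-positive displays. Our hypotheses on the price are exactly those of \cite{BDL24}.

\begin{assumption}\label{ass:price}
The price $p$ is positive, \emph{non-absorbing} ($q(\bm z)>0$ for all $\bm z$), and \emph{non-degenerate} ($q(\bm0)<q(\bm1)$).
\end{assumption}

\subsection{Newest First Earns Strictly Less than Random}\label{sec:existence}

We first state the lemma, whose proof follows in Section~\ref{sec:crux}. For a function $f:\{0,1\}^c\to\mathbb R$, write $\fb\coloneqq\E[f(\bm Y)]$ and $\osc(f)\coloneqq\max f-\min f$.

\begin{lemma}[Buyers see random reviews]\label{lem:buyers}
Under $\newest$ and any history-dependent pricing policy, every $f:\{0,1\}^c\to\mathbb R$ and every $T\ge1$ satisfy
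\[
\Big|\sum_{t=1}^T\E\big[B_t\,(f(\bm Z_t)-\fb)\big]\Big|\le c\cdot\osc(f).
\]
\end{lemma}

\begin{theorem}[\textsc{Cost of Newest First} \cite{BDL24}]\label{thm:main}
If $p$ satisfies Assumption~\ref{ass:price}, then
\[
\rev(\newest,p)=\frac{p}{\E[1/q(\bm Y)]}<p\,\E[q(\bm Y)]=\rev(\random,p).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:buyers} to $f=1/q$, whose mean is $H\coloneqq\E[1/q(\bm Y)]$. Since $\E[B_t\mid\bm Z_t]=q(\bm Z_t)$, we have $\E[B_tf(\bm Z_t)]=1$, so the lemma reads
\begin{equation}\label{eq:finite}
\Big|T-H\sum_{t=1}^T\E[B_t]\Big|\le c\cdot\osc(1/q).
\end{equation}
Dividing by $HT$ and letting $T\to\infty$ gives $\rev(\newest,p)=p/H$. Under $\random$, every round earns $p\,\E[q(\bm Y)]$ in expectation. Finally, $q(\bm Y)$ takes both of the distinct values $q(\bm0)$ and $q(\bm1)$ with positive probability, so Jensen's inequality for $x\mapsto1/x$ is strict: $H>1/\E[q(\bm Y)]$.
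\end{proof}

\subsection{A Telescoping Sum (Proof of Lemma~\ref{lem:buyers})}\label{sec:crux}

\begin{proof}[Proof of Lemma~\ref{lem:buyers}]
For $0\le j\le c$, let
\[
f_j(\bm z)\coloneqq\E\big[f(Y_1,\ldots,Y_j,z_1,\ldots,z_{c-j})\big]
\]
be the expected value of $f$ after $j$ fresh ratings are pushed onto $\bm z$. Thus $f_0=f$ and $f_c\equiv\fb$. Pushing one rating $X\sim\bern(\mu)$ and then $j$ more is the same as pushing $j+1$, so
\[
\E[f_j(X,z_1,\ldots,z_{c-1})]=f_{j+1}(\bm z)\qquad\text{for }0\le j<c.
\]
Set $\Psi\coloneqq f_0+\dots+f_{c-1}$. By \eqref{eq:dynamics} and the independence of $X_t$ from $(\bm Z_t,B_t)$,
\begin{equation}\label{eq:drift}
\E\big[\Psi(\bm Z_t)-\Psi(\bm Z_{t+1})\mid\bm Z_t,B_t\big]
=B_t\sum_{j=0}^{c-1}\big(f_j(\bm Z_t)-f_{j+1}(\bm Z_t)\big)
=B_t\,(f(\bm Z_t)-\fb).
\end{equation}
Hence the sum in the lemma equals $\E[\Psi(\bm Z_1)-\Psi(\bm Z_{T+1})]$. This is at most $c\cdot\osc(f)$ in absolute value, because each $f_j$ takes values in $[\min f,\max f]$.
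\end{proof}

This completes the proof of the main theorem. For intuition, note that when $f=1/q$, the potential $\Psi(\bm z)$ is the expected time needed to make the next $c$ sales. Every round uses up one unit of this time. Every sale brings one more future sale into the count, which adds $H$ units on average. Since $\Psi$ is bounded, the two effects must balance.

\begin{example}
Take the instance in \cite[Section 3.1]{BDL24}, which has $c=1$, $\mu=\frac12$, $p=1$, $q(0)=\frac13$, and $q(1)=\frac23$. Then $\Psi(0)=3$, $\Psi(1)=\frac32$, and $H=\frac94$. The expected change of $\Psi$ in a round is $-\frac14$ at a negative review and $\frac12$ at a positive one, and both numbers equal $Hq-1$. The revenues are $\frac49$ under $\newest$ and $\frac12$ under $\random$.
\end{example}

\begin{remark}[General ratings]
The two proofs used only that ratings are i.i.d., that $q$ is positive, and that $q(\bm Y)$ is not constant. They apply unchanged to any finite rating scale and to estimates that depend on the order of the reviews, as in \cite[Appendix A]{BDL24}.
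\end{remark}

\begin{remark}[The steady state as a by-product]
Fix $\bm z$ and apply Lemma~\ref{lem:buyers} to $f(\bm y)=\mathbf 1\{\bm y=\bm z\}/q(\bm z)$, for which $\E[B_tf(\bm Z_t)]=\Prob[\bm Z_t=\bm z]$. Together with \eqref{eq:finite}, this shows that the expected fraction of rounds spent at $\bm z$ tends to $\Prob[\bm Y=\bm z]/(Hq(\bm z))$. This is the distribution computed in \cite{BDL24}.
\end{remark}

\subsection{The Cost Is Unbounded}

For completeness, we deduce unboundedness from Theorem~\ref{thm:main} by the argument of \cite[Section 3.3]{BDL24}.

\begin{corollary}[\cite{BDL24}]
If $\mathcal F$ is continuous, then $\chi(p)$ is unbounded over the prices that satisfy Assumption~\ref{ass:price}.
\end{corollary}

\begin{proof}
Let $\theta_{\max}\ge0$ be the top of the support of $\mathcal F$, and let $p=\theta_{\max}+h(0)-\varepsilon$ with $\varepsilon\downarrow0$. Then $\min q=q(\bm0)=\Prob[\Theta\ge\theta_{\max}-\varepsilon]$ is positive and tends to $0$, whereas $q(\bm1)\ge\Prob[\Theta\ge\theta_{\max}-(h(c)-h(0))]>0$. So Assumption~\ref{ass:price} holds for small $\varepsilon$, and Theorem~\ref{thm:main} gives
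\[
\chi(p)=\E[q(\bm Y)]\cdot\E[1/q(\bm Y)]\ge\mu^c(1-\mu)^c\,\frac{q(\bm1)}{q(\bm0)}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Dynamic Pricing Has a Sharp Worst-Case Cost}\label{sec:dynamic}

We now let the platform optimize its prices. Posting the price $\theta+x$ to a customer with quality estimate $x\ge0$ leads to a sale exactly when $\Theta\ge\theta$. The best revenue from this customer is therefore
\[
r(x)\coloneqq\max_{\theta\in\mathbb R}\ (\theta+x)\,\Prob[\Theta\ge\theta].
\]
The maximum exists because it suffices to consider $\theta$ between $-x$ and the top of the support, where the objective is upper semicontinuous. Under $\random$, prices do not affect future displays, so each display can be priced separately:
\begin{equation}\label{eq:random}
\rev(\random,\dyn)=\E[r(h(\bm Y))].
\end{equation}
In keeping with the notation of Lemma~\ref{lem:buyers}, we write $\hb\coloneqq\E[h(\bm Y)]$.

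\subsection{Cost of Newest First under Optimal Prices}

It is shown in \cite[Section 4.1]{BDL24} that $\chi(\dyn)\le2/\alpha$, and that some instances with $\alpha=1$ come arbitrarily close to $4/3$. The next two results, proved in Section~\ref{sec:bound} and Appendix~\ref{app:tight}, close this gap.

\begin{theorem}\label{thm:dynamic}
Every instance satisfies $\chi(\dyn)\le1+1/\alpha$. In particular, $\chi(\dyn)\le2/\alpha$.
\end{theorem}

\begin{proposition}\label{prop:tight}
For every $c\ge1$ and $\alpha\in(0,1]$, there are instances with $\Prob[\Theta\ge0]=\alpha$ for which $\chi(\dyn)$ is arbitrarily close to $1+1/\alpha$. In these instances, $h$ is the posterior mean under a Beta prior with mean $\mu$.
\end{proposition}

\subsection{Optimal Prices under Newest First}\label{sec:offset}

Following \cite{BDL24}, call a policy \emph{review-offsetting} if it has the form $\rho(\bm z)=h(\bm z)+\theta$ for a constant $\theta$. Such a policy sells with the same probability at every display. They prove that one of these policies is optimal within $\dyn$, using a steady-state formula for each $\rho$ and an inequality for ratios of averages. Lemma~\ref{lem:buyers} gives a stronger statement directly.

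\begin{theorem}\label{thm:offset}
Let $\theta^\star$ attain the maximum in $r(\hb)$, and let $\rho^\star(\bm z)=h(\bm z)+\theta^\star$. In the first $T$ rounds under $\newest$, every history-dependent policy earns at most $T\,r(\hb)+c$ in expectation, and $\rho^\star$ earns at least $T\,r(\hb)-c$. Hence $\rho^\star$ maximizes long-run revenue, and $\rev(\newest,\dyn)=r(\hb)$.
\end{theorem}

\begin{proof}
Put $\theta_t\coloneqq p_t-h(\bm Z_t)$, so that $B_t=\mathbf 1\{\Theta_t\ge\theta_t\}$ and
\[
\sum_{t=1}^T\E[p_tB_t]=\sum_{t=1}^T\E\big[(\theta_t+\hb)\,B_t\big]+\sum_{t=1}^T\E\big[B_t\,(h(\bm Z_t)-\hb)\big].
\]
Since $\Theta_t$ is independent of $\theta_t$, each term of the first sum on the right is at most $r(\hb)$, with equality if $\theta_t=\theta^\star$. The second sum lies in $[-c,c]$ by Lemma~\ref{lem:buyers}, as $\osc(h)<1$.
\end{proof}

\subsection{Bounding the Cost (Proof of Theorem~\ref{thm:dynamic})}\label{sec:bound}

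\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
The definition of $r$ gives three inequalities:
\[
r(x)\le r(0)+x\quad\text{for }x\ge0,\qquad r(0)\le r(\hb),\qquad\alpha\hb\le r(\hb).
\]
The first two hold because $0\le x\,\Prob[\Theta\ge\theta]\le x$ for all $\theta$, and the third comes from choosing $\theta=0$. By \eqref{eq:random} and Theorem~\ref{thm:offset},
\[
\chi(\dyn)=\frac{\E[r(h(\bm Y))]}{r(\hb)}\le\frac{r(0)+\hb}{r(\hb)}\le1+\frac1\alpha.\qedhere
\]
\end{proof}

\begin{remark}
Two complements in \cite[Section 4.1]{BDL24} follow as well. First, $r$ is a maximum of affine functions and hence convex, so $\chi(\dyn)\ge1$. Second, suppose that $h\le u$. For $0\le x\le u$, any $\theta<-u$ corresponds to a negative price, so $r(x)\le r(0)+x\,\Prob[\Theta\ge-u]$. The proof above then yields $\chi(\dyn)\le1+\Prob[\Theta\ge-u]/\alpha$, which is at most their bound $2\,\Prob[\Theta\ge-u]/\alpha$.
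\end{remark}

\section{Conclusions}

Newest First shows random reviews to the average buyer, although not to the average customer. This fact takes one telescoping sum to prove. Applied to $1/q$, it gives the \textsc{Cost of Newest First}, and applied to $h$, it gives the optimal dynamic prices.

Two questions remain. First, identity~\eqref{eq:drift} relies on ratings being i.i.d., so our argument does not cover the results on changing product quality in \cite[Section 5]{BDL24}. Is there a similarly explicit potential in that setting? Second, the instances in Proposition~\ref{prop:tight} rely on a rare, large idiosyncratic value. It would be interesting to find the worst-case cost when $\mathcal F$ has a monotone hazard rate.

\begin{thebibliography}{BDL24}

\bibitem[AH98]{AH98}
Gerold Alsmeyer and Volker Hoefs.
Renewal theory for stationary $(m+1)$-block factors: A Markov renewal approach.
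Bericht 13/98-S, Universit\"at M\"unster, 1998.

\bibitem[BDL24]{BDL24}
Jackie Baek, Atanas Dinev, and Thodoris Lykouris.
Social learning with limited attention: Negative reviews persist under Newest First.
arXiv:2406.06929, 2024. Extended abstract in EC 2024. Section numbers refer to the version of May 2026.

\bibitem[DLT21]{DLT21}
Gregory DeCroix, Xiaoyang Long, and Jordan Tong.
How service quality variability hurts revenue when customers learn: Implications for dynamic personalized pricing.
\emph{Operations Research}, 69(3):683--708, 2021.

\bibitem[Gor69]{Gor69}
Mikhail I. Gordin.
The central limit theorem for stationary processes.
\emph{Doklady Akademii Nauk SSSR}, 188:739--741, 1969.

\bibitem[HN17]{HN17}
Sergiu Hart and Noam Nisan.
Approximate revenue maximization with multiple items.
\emph{Journal of Economic Theory}, 172:313--347, 2017.

\bibitem[Jan83]{Jan83}
Svante Janson.
Renewal theory for $m$-dependent variables.
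\emph{Annals of Probability}, 11(3):558--568, 1983.

\bibitem[Put94]{Put94}
Martin L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\end{thebibliography}

\appendix

\section{The bound $1+1/\alpha$ cannot be improved (Proposition~\ref{prop:tight})}\label{app:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Fix $\varepsilon\in(0,1)$. Let $\mu=\varepsilon$, and take the prior $\mathrm{Beta}(\varepsilon^2,\varepsilon-\varepsilon^2)$, which has mean $\mu$. The posterior mean satisfies
\[
h(n)=\frac{\varepsilon^2+n}{\varepsilon+c},\qquad\hb=\frac{\varepsilon^2+c\varepsilon}{\varepsilon+c}=\varepsilon,\qquad h(0)\le\varepsilon^2.
\]
Let $\Theta$ take the values $1$, $0$, and $-\varepsilon$ with probabilities $\alpha\varepsilon$, $\alpha(1-\varepsilon)$, and $1-\alpha$. Then $\Prob[\Theta\ge0]=\alpha$.

We first compute the revenue of $\newest$. A threshold $\theta>1$ earns nothing, and any other threshold can be rounded up to one of $1,0,-\varepsilon$ without changing $\Prob[\Theta\ge\theta]$. At $x=\hb=\varepsilon$, these three thresholds earn $\alpha\varepsilon(1+\varepsilon)$, $\alpha\varepsilon$, and $0$. By Theorem~\ref{thm:offset},
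\[
\rev(\newest,\dyn)=r(\hb)=\alpha\varepsilon(1+\varepsilon).
\]

Under $\random$, use the threshold $1$ at the display $\bm0$, which earns at least $\alpha\varepsilon$. At every other display $\bm z$, use the threshold $-\varepsilon$, which always sells and earns $h(\bm z)-\varepsilon$. Since $h(\bm Y)-\varepsilon$ has mean zero,
\[
\E\big[(h(\bm Y)-\varepsilon)\,\mathbf 1\{\bm Y\ne\bm0\}\big]=\Prob[\bm Y=\bm0]\,(\varepsilon-h(0))\ge(1-\varepsilon)^c(\varepsilon-\varepsilon^2).
\]
Adding the contribution of the display $\bm 0$ gives $\rev(\random,\dyn)\ge(1-\varepsilon)^c\,\varepsilon\,(1+\alpha-\varepsilon)$. Therefore
\[
\chi(\dyn)\ge\frac{(1-\varepsilon)^c\,(1+\alpha-\varepsilon)}{\alpha(1+\varepsilon)},
\]
and the right-hand side tends to $1+1/\alpha$ as $\varepsilon\downarrow0$.
\end{proof}

\end{document}
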